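\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\title{Extremal functions and the Erd\H{o}s--Tur\'an constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the pairs $(c_1,c_2)$ for which the Erd\H{o}s--Tur\'an inequality
\[
D(\mu)\le \frac{c_1}{H+1}+c_2\sum_{h=1}^H\frac{|\wh\mu(h)|}{h}
\]
holds for all probability measures on the circle and all $H$. We prove that the hypothetical optimum $(1,2/\pi)$ of Rivat and Tenenbaum is not such a pair. For $c_1=1$ we find the best $c_2$, which is $0.6527\ldots$. For $c_2=2/\pi$ we show that the best $c_1$ lies between $1.005$ and $1.01$; the earlier bounds were $1$ and $1.1435$. As an application we describe all valid constants in Esseen's smoothing inequality.
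\end{abstract}

\maketitle

\section{Results}

We write $e(x)=e^{2\pi ix}$ and $\wh f(t)=\int_\R f(x)e(-xt)\,dx$. The symbol $\mc A(\tau)$ stands for the real entire functions of exponential type at most $\tau$, and $x_+^0$ is the indicator function of $[0,\infty)$. For a Borel probability measure $\mu$ on $\T=\R/\Z$ we set
\[
\wh\mu(h)=\int_\T e(-hx)\,d\mu(x),\qquad D(\mu)=\sup_I\big|\mu(I)-|I|\big|,
\]
where $I$ runs over all arcs. A pair $(c_1,c_2)$ of positive numbers is called \textsl{admissible} if
\begin{equation}\label{ET}
D(\mu)\le \frac{c_1}{H+1}+c_2\sum_{h=1}^H\frac{|\wh\mu(h)|}{h}
\end{equation}
for all $\mu$ and all integers $H\ge1$. The classical statement concerns empirical measures of finite sequences. It leads to the same pairs, because every $\mu$ is a limit of such measures, uniformly on arcs. The admissible pairs form a closed convex set.

Erd\H{o}s and Tur\'an \cite{ET} proved that this set is not empty. Explicit pairs include $(4,4/\pi)$ from \cite{NP}, $(1,3)$ from \cite[Chapter 1]{M}, and $(1,1)$ from \cite{MRS}. The last two rest on the extremal functions of Beurling and Selberg, for which we refer to Vaaler \cite{V}.

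The problem of the best constants was taken up by Rivat and Tenenbaum \cite{RT}. They showed that $c_1\ge1$ and $c_2\ge2/\pi$ are necessary, and they found a family of admissible pairs containing $(1,0.653)$ and $(1.1435,2/\pi)$. They describe $(1,2/\pi)$ as the hypothetical optimum. As far as we know, its admissibility has remained open and their bounds have not been improved.

To state the answer we put
\begin{equation}\label{gamma}
J(t)=t+\pi t(1-t)\cot\pi t,\qquad
\gamma=\max_{0\le t\le1}|J(t)+i\pi t(1-t)|=1.0252\ldots
\end{equation}

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] The pair $(1,c_2)$ is admissible if and only if $c_2\ge2\gamma/\pi=0.6527\ldots$. In particular, $(1,2/\pi)$ is not admissible.
\item[(ii)] The least $c^*$ for which $(c^*,2/\pi)$ is admissible satisfies
\[
1.005<c^*<1.01.
\]
\item[(iii)] For $0\le\sigma\le1$ the pair
$\big(1+\frac{\sigma^2}{100},\,\frac2\pi(\gamma-\sigma(\gamma-1))\big)$ is admissible.
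\end{enumerate}
\end{theorem}

The sufficiency in (i) is the pair $(1,0.653)$ of \cite{RT}; what is new is that it cannot be improved.

The full set of admissible pairs is governed by an extremal problem on the line. Let $\mc F$ be the class of $F\in\mc A(2\pi)$ such that $\psi_F=F-x_+^0$ is nonnegative and integrable on $\R$. For $F\in\mc F$ define
\[
\mc I(F)=\int_\R\psi_F(x)\,dx,\qquad G_F(t)=1+2\pi it\,\wh{\psi_F}(t).
\]
The function $G_F$ is the Fourier transform of $F'$, so it vanishes for $|t|\ge1$. For $\lambda\ge1$ we set
\[
\Phi(\lambda)=\inf\big\{2\mc I(F):F\in\mc F,\ |G_F|\le\lambda\text{ on }\R\big\}.
\]
Without the bound on $G_F$ this is Beurling's problem, whose value is $1$.

We also need a version with infinitely many functions. A \textsl{system} is a sequence $(\psi_k)_{k\in\Z}$ of nonnegative functions on $\R$ of finite \textsl{mass} $\sum_k\int\psi_k$, whose \textsl{symbol}
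\begin{equation}\label{symbol}
g(t,\zeta)=1-\zeta+2\pi it\sum_{k\in\Z}\wh{\psi_k}(t)\zeta^k\qquad(t\in\R,\ |\zeta|=1)
\end{equation}
vanishes for $|t|\ge1$.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] A pair $(c_1,c_2)$ is admissible if and only if there is a system of mass at most $c_1$ whose symbol satisfies $|g|\le\pi c_2$.
\item[(ii)] If $c_2\ge2/\pi$ and $c_1\ge\Phi(\pi c_2/2)$, then $(c_1,c_2)$ is admissible. For $c_2\ge0.641$ there are no other admissible pairs.
\end{enumerate}
\end{theorem}

We have no closed form for $c^*$ or for $\Phi$ on $[1,\gamma)$. We also do not know whether the last assertion of (ii) extends to $2/\pi\le c_2<0.641$. In that range the exact description is the one in (i).

No such restriction occurs on the real line. Let $X$ and $Y$ be distribution functions with characteristic functions $\xi$ and $\eta$, and assume that $Y$ has a density bounded by $m$. Esseen's inequality \cite{E} reads
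\begin{equation}\label{Esseen}
\sup_x|X(x)-Y(x)|\le b\int_{-T}^T\frac{|\xi(\tau)-\eta(\tau)|}{|\tau|}\,d\tau+\frac{cm}{T}.
\end{equation}
It is classical that every $b>1/(2\pi)$ is possible with a suitable $c$ \cite[Chapter V]{Pe}. The inequality of Prawitz \cite{Pr} gives $(b,c)=(\gamma/(2\pi),\pi)$.

\begin{theorem}\label{T3}
Let $b,c>0$. Inequality \eqref{Esseen} holds for all $X,Y,m$ and all $T>0$ if and only if $b\ge1/(2\pi)$ and $c\ge\pi\Phi(2\pi b)$. In particular, $c=\pi$ is possible exactly when $b\ge\gamma/(2\pi)$, and for $b=1/(2\pi)$ the least $c$ lies between $1.005\pi$ and $1.01\pi$.
\end{theorem}

Our construction adapts an idea of Littmann and Spanier \cite{LS}. To majorize $x_+^0$ by functions that vanish at $\pm ia$, they divide by $x^2+a^2$ and move this factor into the measure. Their optimum then comes from interpolation at the double zeros of a Laguerre--P\'olya function and from a quadrature at the zeros of a reproducing kernel.

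We apply the division to a perturbation instead of the majorant. Beurling's function touches $x_+^0$ at the double zeros of $\sin^2\pi z$. We displace these zeros by adding to $\sin\pi z$ a function that vanishes at $\pm ia$. This changes $G_F$ to first order, while $\mc I(F)$ grows only to second order, by at most a squared norm in $L^2((x^2+a^2)dx)$. The lower bound for $c^*$ comes from a kernel quadrature for a changed measure. Beurling's problem with a different side condition, monotonicity, was solved in \cite{CL}.

Section \ref{S2} contains the construction of the majorants. Theorem \ref{T2} is proved in Section \ref{S3}, and Theorems \ref{T1} and \ref{T3} in Section \ref{S4}.

\section{Majorants from a quadratic weight}\label{S2}

Let $s(z)=\pi^{-1}\sin\pi z$. Beurling's majorant is
\[
F_0(z)=s(z)^2\Big(\frac1z+\sum_{n=0}^\infty\frac1{(z-n)^2}\Big).
\]
We use the following facts from \cite[Theorems 6 and 8]{V}. The function $F_0$ lies in $\mc F$. Every $F\in\mc F$ satisfies $\mc I(F)\ge1/2$, with equality exactly for $F=F_0$. Moreover,
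\begin{equation}\label{G0}
G_{F_0}(t)=J(t)+i\pi t(1-t)\qquad(0\le t\le1),
\end{equation}
and $J$ decreases from $J(0)=1$ through $J(1/2)=1/2$ to $J(1)=0$. Since $G_F(-t)=\overline{G_F(t)}$, it suffices to estimate $G_F$ on $[0,1]$.

For real $x\ne0$ we write $F_0(x)-x_+^0=s(x)^2\kappa(x)$.

\begin{lemma}\label{kappa}
For $x<0$ we have $2x^2\kappa(x)\ge1$, and for $x>0$
\[
2x^2\kappa(x)\ge\max\Big\{1-\frac1{3x},\ \frac{2x}{2x+1}\Big\}.
\]
\end{lemma}

\begin{proof}
For $y>0$ let $R(y)=\sum_{n\ge0}(y+n)^{-2}-y^{-1}-\frac12y^{-2}$. The identity $\sum_{n\in\Z}(x-n)^{-2}=s(x)^{-2}$ gives
\[
\kappa(x)=\frac1{2x^2}-\operatorname{sgn}(x)R(|x|).
\]
Since
\[
0\le R(y)-R(y+1)=\frac1{2y^2(y+1)^2}\le\frac1{6y^3}-\frac1{6(y+1)^3},
\]
summation yields $0\le R(y)\le1/(6y^3)$. This proves the first two bounds. For the third, let $x>0$ and use $(x+n)^{-2}\le(x+n-\frac12)^{-1}-(x+n+\frac12)^{-1}$ to get
\[
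\kappa(x)=\frac1x-\sum_{n\ge1}\frac1{(x+n)^2}\ge\frac1x-\frac1{x+1/2}=\frac1{x(2x+1)}.\qedhere
\]
\end{proof}

Let $u$ vanish outside $[0,1]$, satisfy $u(1-t)=u(t)$, and be given by
\[
u(t)=\tfrac7{48}\big(1-(1-6t)_+^2\big)\qquad(0\le t\le\tfrac12),
\]
where $y_+=\max(y,0)$. Define
\[
f(z)=-\frac12\int_0^1u(t)\cos\big(\pi(2t-1)z\big)\,dt,\qquad q(z)=\frac{13}6\Big(z^2+\frac12\Big).
\]
Then $f\in\mc A(\pi)$, $\wh f(t)=-\frac12u(t+\frac12)$, and $f(0)=-7/108$. We put $\varepsilon=q(0)f(0)^2=0.00455\ldots$ and, for $0\le\sigma\le1$,
\begin{equation}\label{Fsigma}
F_\sigma(z)=F_0(z)+2\sigma s(z)f(z)+\sigma^2\Big(q(z)f(z)^2-\varepsilon\frac{s(z)^2}{z^2}\Big).
\end{equation}
Apart from the term with $\varepsilon$, which restores the value $1$ at the origin, the perturbation equals $((s+\sigma qf)^2-s^2)/q$. This quotient is entire because $qf$ vanishes at the zeros $\pm i/\sqrt2$ of $q$.

\begin{proposition}\label{majorant}
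For $0\le\sigma\le1$ we have $F_\sigma\in\mc F$.
\end{proposition}

\begin{proof}
Two integrations by parts give $f(x)=O(x^{-2})$. Hence $F_\sigma\in\mc A(2\pi)$ and $F_\sigma-x_+^0$ is integrable. For $x\neq0$,
\begin{equation}\label{form}
F_\sigma(x)-x_+^0=\Big(\kappa-\frac{\sigma^2\varepsilon}{x^2}\Big)s^2+2s\,(\sigma f)+q\,(\sigma f)^2.
\end{equation}
This quadratic form in $(s,\sigma f)$ is nonnegative when $q(\kappa-\varepsilon x^{-2})\ge1$. As $2\varepsilon<0.01$, it is enough that
\begin{equation}\label{disc}
2x^2\kappa(x)-0.01\ge\frac{24x^2}{13(2x^2+1)}.
\end{equation}

For $x<0$ this follows from Lemma \ref{kappa}, since the right side is less than $12/13$. For $x\ge1/2$ we insert the bound $1-1/(3x)$ and multiply by $x(2x^2+1)$. Then \eqref{disc} follows from
\[
0.1338x^3-0.6667x^2+0.99x-0.3334>0.
\]
This cubic exceeds $0.01$ at $x=1/2$ and exceeds $0.04$ at its only local minimum, which is near $2.2$. For $0.03\le x\le1/2$ the left side of \eqref{disc} is at least $x-0.01$ and the right side is at most $8x/13$, so \eqref{disc} holds again.

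It remains to treat $0<x<0.03$. There $|f(0)|\cos\pi x\le|f(x)|\le|f(0)|$, and so $qf^2-\varepsilon s^2x^{-2}\ge-\varepsilon\pi^2s^2$. Thus \eqref{form} is at least
\[
s\big(s\kappa-2|f(0)|-\varepsilon\pi^2s\big).
\]
This is positive, because $s\kappa\ge s/(x(2x+1))>0.9$. Finally, $F_\sigma(0)=1$.
\end{proof}

\begin{lemma}\label{W}
There is a real function $W$ on $[0,1]$ such that $\mc I(F_\sigma)=\frac12+\sigma^2W(0)$ and
\begin{equation}\label{Gsigma}
G_{F_\sigma}(t)=J(t)-\sigma tu(t)+i\pi t\big(1-t+2\sigma^2W(t)\big).
\end{equation}
It satisfies $W(0)<0.00499$, $|W|<0.01$, and
\[
W(t)\le V(t):=0.00057+0.00467(1-6t)_+\qquad(0\le t\le\tfrac12).
\]
\end{lemma}

\begin{proof}
For $0\le t\le1$ the Fourier transform of $2sf$ is
\[
\frac{\wh f(t-\frac12)-\wh f(t+\frac12)}{\pi i}=-\frac{u(t)}{2\pi i}.
\]
Together with \eqref{G0} this gives both formulas, where $W$ is the transform of $qf^2-\varepsilon s^2x^{-2}$. Set
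\[
C_0(t)=\int_\R u(y)u(y+t)\,dy,\qquad C_1(t)=\int_\R u'(y)u'(y+t)\,dy.
\]
The transforms of $f^2$ and $x^2f^2$ are $C_0/4$ and $C_1/(16\pi^2)$. With $P=7/48$ we have $f(0)=-4P/9$, and therefore
\[
W(t)=\frac{13}{96\pi^2}C_1(t)+\frac{13}{48}\Big(C_0(t)-\frac{64}{81}P^2(1-t)\Big).
\]
Direct integration gives $C_1(0)=49/144$ and $C_0(0)=38P^2/45$. Hence
\[
W(0)=0.0046688\ldots+0.0003128\ldots<0.00499.
\]
The bound $|W|<0.01$ follows from $|C_1|\le C_1(0)$ and $0\le C_0\le C_0(0)$.

Let $t\le1/2$. On $[0,\frac12]$ we have $u'(y)=\frac74(1-6y)_+$, and $u'(1-y)=-u'(y)$. The two intervals on which $u'\neq0$ are at distance $2/3$, so they do not interact in $C_1(t)$. Since $(1-6y-6t)_+\le(1-6y)_+(1-6t)_+$ for $y\geq 0$, we obtain $C_1(t)\le(1-6t)_+C_1(0)$.

In $C_0(t)$ we bound the integrand on $[0,1-t]$ by $Pu(y)$ if $y\le1/6$, by $Pu(y+t)$ if $y+t\ge5/6$, and by $P^2$ otherwise. This gives $C_0(t)\le P^2(\frac89-t)$. The second summand of $W$ is thus at most $\frac{13}{48}\cdot\frac8{81}P^2<0.00057$.
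\end{proof}

\begin{proposition}\label{Gbound}
For $0\le\sigma\le1$ and $0\le t\le1$,
\begin{align}
|G_{F_\sigma}(t)|&\le\gamma-\sigma(\gamma-1),\label{G-a}\\
|G_{F_1}(t)|+\frac{\pi t}{100}&\le1.00686.\label{G-b}
\end{align}
\end{proposition}

\begin{proof}
Suppose first that $t\ge1/2$. Both $J(t)$ and $\sigma tu(t)$ lie in $[0,\frac12]$, and the imaginary part of \eqref{Gsigma} has modulus at most $\pi t(1.02-t)<0.82$. Hence $|G_{F_\sigma}(t)|<0.961$, which implies both claims.

For $t\le1/2$ define
\[
\Gamma(t)=J(t)-tu(t)+i\pi t\big(1-t+2V(t)\big).
\]
The functions $G_{F_\sigma}$ and $(1-\sigma)G_{F_0}+\sigma\Gamma$ have the same real part. Their imaginary parts are nonnegative, and that of the second is the larger. It therefore suffices to prove $|\Gamma|\le1$ and $|\Gamma|+\pi t/100\le1.00686$. We have $\Re\Gamma>0$, and the power series of the cotangent gives
\begin{equation}\label{Jbound}
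1-\Re\Gamma(t)\ge tu(t)+t^2(1-t)\Big(\frac{\pi^2}3+\frac{\pi^4t^2}{45}\Big).
\end{equation}

Let $0<t\le1/6$. Here $u(t)=\frac74t-\frac{21}4t^2$, so \eqref{Jbound} yields $1-\Re\Gamma\ge t^2v$ with
\[
v=5.0398-8.54t+1.8t^2\le5.04-8.24t.
\]
Also
\[
(\Im\Gamma)^2\le\pi^2t^2(1.0105-1.056t)^2\le t^2(10.078-21.06t+11.01t^2).
\]
Since $1-(\Re\Gamma)^2\ge t^2(2v-t^2v^2)$, we get
\[
\frac{1-|\Gamma|^2}{t^3}\ge3.98-t\big(7.41+(5.04-8.24t)^2\big).
\]
The subtracted term increases on $[0,\frac16]$ and is less than $3.5$ at $t=1/6$. Hence $|\Gamma|\le1$, and $\pi t/100<0.006$ gives the second claim.

Let $1/6\le t\le2/5$. For all real $t$ we have $\pi^2/3+\pi^4t^2/45\ge3.2+0.85t$. So \eqref{Jbound} yields $1-\Re\Gamma\ge tv$, where now
\[
v=\tfrac7{48}+t(1-t)(3.2+0.85t).
\]
This function is concave, and its tangent at $t=1/5$ shows $v\le0.254+2.16t$. Therefore
\begin{align*}
\frac{1-|\Gamma|^2}t&\ge2v-t(0.254+2.16t)^2-\pi^2t(1.0012-t)^2\\
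&\ge Q(t):=0.2916-3.558t+13.96t^2-16.24t^3.
\end{align*}
The cubic $Q$ has its local minimum $0.0081\ldots$ at $t=0.191\ldots$ and its local maximum at $t=0.381\ldots$. Moreover, $Q(0.25)>0.02$, $Q(0.32)>0.05$ and $Q(0.4)>0.06$. Thus $Q$ exceeds $0.008$, $0.02$ and $0.05$ on $[\frac16,0.25]$, $[0.25,0.32]$ and $[0.32,0.4]$, respectively. Both claims follow from $|\Gamma|\le1-tQ(t)/2$.

Finally, let $2/5\le t\le1/2$. Then $\Re\Gamma\le J(\frac25)-\frac7{120}<0.59$ and $\Im\Gamma<0.79$. Hence $|\Gamma|<0.987$, and both claims hold.
\end{proof}

\section{Extremal functions for arcs}\label{S3}

The passage from inequalities for measures to majorants is a standard duality argument.

\begin{lemma}\label{minimax}
Let $\varphi:\T\to\R$ be bounded and upper semicontinuous, and let $\beta>0$. Suppose that
\[
\int_\T\varphi\,d\mu\le\alpha+2\beta\sum_{h=1}^{N-1}\frac{|\wh\mu(h)|}h
\]
for every probability measure $\mu$. Then there is a real trigonometric polynomial $P\ge\varphi$ of degree less than $N$ with $\wh P(0)=\alpha$ and $|\wh P(h)|\le\beta/|h|$ for $h\ne0$.
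\end{lemma}

\begin{proof}
The real polynomials with this degree and these coefficient conditions form a compact convex set. The hypothesis says that $\max_P\int(P-\varphi)\,d\mu\ge0$ for each $\mu$. The integral is affine in each variable, continuous in $P$, and weak-$*$ lower semicontinuous in $\mu$. By the minimax theorem \cite{Si}, one $P$ makes it nonnegative for all $\mu$. Point masses then give $P\ge\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(i)}]
We write $N=H+1$. Suppose that a system as in the statement is given. We periodize it, following Selberg's treatment of intervals. Let $I=[0,\ell]$ with $0<\ell<1$, and let $P$ be the periodization of
\[
\chi_I(x)+\sum_{k\in\Z}\psi_k\big(N(x-k\ell)\big).
\]
Then $\wh P(0)\le\ell+c_1/N$, and for $h\ne0$
\[
2\pi ih\,\wh P(h)=g\big(h/N,e(-h\ell)\big).
\]
So $P$ agrees almost everywhere with a trigonometric polynomial of degree at most $H$, and $|\wh P(h)|\le c_2/(2|h|)$. By continuity this polynomial majorizes $\chi_I$ everywhere. Integration against $\mu$ bounds $\mu(I)-|I|$ by the right side of \eqref{ET}. Translation and a limit extend the bound to all arcs. Complements give the same bound for $|I|-\mu(I)$.

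Conversely, let $(c_1,c_2)$ be admissible. Fix an irrational $\ell\in(0,1)$ and put $I=[0,\ell]$. Lemma \ref{minimax} provides polynomials $P_N\ge\chi_I$ of degree less than $N$ with mean $\ell+c_1/N$, such that the numbers $g_{N,h}=2\pi ih\wh{P_N}(h)$ have modulus at most $\pi c_2$.

By Weyl's theorem the points $(h/N,e(-h\ell))$ with $|h|<N$ become equidistributed in the product of $[-1,1]$ and the unit circle. Along a subsequence we therefore have weak convergence
\[
\frac1N\sum_{|h|<N}g_{N,h}\,\delta_{(h/N,\,e(-h\ell))}\longrightarrow\tilde g(t,\zeta)\,dt\,d\omega(\zeta),\qquad|\tilde g|\le\pi c_2,
\]
where $\omega$ is normalized arc length. Set $\tilde g=0$ for $|t|>1$ and $g_k(t)=\int\tilde g(t,\zeta)\zeta^{-k}d\omega(\zeta)$. For each $k$,
\begin{equation}\label{derivative}
\frac d{dx}P_N\Big(k\ell+\frac xN\Big)=\frac1N\sum_{|h|<N}g_{N,h}\,e(hk\ell)\,e\Big(\frac{hx}N\Big)\longrightarrow\int_{-1}^1g_k(t)e(xt)\,dt.
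\end{equation}
These derivatives are uniformly bounded and converge locally uniformly.

The nonnegative functions $\psi_{N,k}(x)=(P_N-\chi_I)(k\ell+x/N)$ have integral $c_1$ over a period. With the bound on the derivatives, this shows that $P_N(k\ell)$ is bounded. A diagonal argument gives a further subsequence along which each $\psi_{N,k}$ converges locally uniformly to a function $\psi_k\ge0$. The points $k\ell$ are distinct modulo $1$, so any finitely many of the windows $\{k\ell+x/N:|x|\le R\}$ are disjoint for large $N$. It follows that $\sum_k\int\psi_k\le c_1$.

Near $k\ell$ the function $\chi_I$ jumps by $+1$ if $k=0$, jumps by $-1$ if $k=1$, and is constant otherwise. Taking the Fourier transform of the distributional derivative of $\psi_k$, we obtain from \eqref{derivative} that
\[
2\pi it\,\wh{\psi_k}(t)=g_k(t)-\delta_{k0}+\delta_{k1}
\]
for almost every $t$. Thus the continuous function \eqref{symbol} equals $\tilde g$ almost everywhere. It is therefore bounded by $\pi c_2$ and vanishes for $|t|\ge1$.
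\end{proof}

We record the structure of an arbitrary system. For $|t|\ge1$ the coefficients of $\zeta^0$ and $\zeta^1$ in \eqref{symbol} vanish. By the Paley--Wiener theorem, $x_+^0+\psi_0(x)$ and $x_+^0+\psi_1(-x)$ agree almost everywhere with functions $M_0,M_1\in\mc F$, and
\begin{equation}\label{split}
g(t,\zeta)=G_{M_0}(t)-\zeta\,\overline{G_{M_1}(t)}+2\pi it\sum_{k\ne0,1}\wh{\psi_k}(t)\zeta^k.
\end{equation}
Let $\rho=\sum_{k\ne0,1}\int\psi_k$. Suppose that the mass is at most $c_1$ and that $|g|\le\pi c_2$. Choosing $\zeta$ to align the first two terms of \eqref{split}, we find
\begin{equation}\label{two}
\mc I(M_0)+\mc I(M_1)+\rho\le c_1,\qquad|G_{M_0}(t)|+|G_{M_1}(t)|\le\pi c_2+2\pi\rho|t|.
\end{equation}
In particular $c_1\ge1$ and $c_2\ge2/\pi$, as was shown in \cite{RT}.

\begin{proof}[Proof of Theorem \ref{T2}{\rm(ii)}]
Put $\lambda=\pi c_2/2$. Let $F\in\mc F$ satisfy $|G_F|\le\lambda$. Take $\psi_0(x)=\psi_F(x)$, $\psi_1(x)=\psi_F(-x)$ and all other $\psi_k$ zero. This system has mass $2\mc I(F)$ and symbol $G_F-\zeta\overline{G_F}$, so $(2\mc I(F),c_2)$ is admissible. The admissible set is closed, and the first assertion follows.

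Now let $(c_1,c_2)$ be admissible with $c_2\ge0.641$, so that $\lambda>1.00686$. By (i) and \eqref{two}, the function $M=(M_0+M_1)/2\in\mc F$ satisfies
\[
2\mc I(M)\le c_1-\rho,\qquad|G_M(t)|\le\lambda+\pi\rho|t|.
\]
We remove the excess with the function $F_1$ of \eqref{Fsigma}. Choose $\theta\in[0,1)$ with $(1-\theta)\rho=\theta/100$, and let $F=(1-\theta)M+\theta F_1$. For $|t|\le1$, inequality \eqref{G-b} gives
\[
|G_F(t)|\le(1-\theta)(\lambda+\pi\rho|t|)+\theta\Big(\lambda-\frac{\pi|t|}{100}\Big)=\lambda.
\]
Lemma \ref{W} and $c_1\ge1$ give
\[
2\mc I(F)\le(1-\theta)(c_1-\rho)+1.01\,\theta=(1-\theta)c_1+\theta\le c_1.
\]
Hence $\Phi(\lambda)\le c_1$.
\end{proof}

\section{Quadrature and optimal constants}\label{S4}

We use the Szeg\H{o} quadrature formula \cite{JNT}. Let $w$ be a positive continuous probability density on $\T$. Let $\phi$ be its orthonormal polynomial of degree $n$ in $z=e(x)$, and put $\phi^*(z)=z^n\overline{\phi(1/\bar z)}$. The equation $z\phi(z)=\phi^*(z)$ has $n+1$ simple solutions $z_j=e(x_j)$. The measure with masses $1/K(x_j,x_j)$ at the points $x_j$ has the same Fourier coefficients as $w$ for $|h|\le n$. Here $K$ is the reproducing kernel of the polynomials of degree at most $n$ in $L^2(w)$. By the Christoffel--Darboux formula,
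\[
K(x,x)=\frac{|\phi(z)|^2}{2\pi}\,\frac d{dx}\arg\frac{z\phi(z)}{\phi^*(z)}.
\]

\begin{lemma}\label{example}
There is a probability measure $\mu$ on $\T$ with $D(\mu)>0.11414$ such that $\wh\mu(2)=5/26$ and $\wh\mu(h)=0$ for all other $1\le h\le18$.
\end{lemma}

\begin{proof}
Let $r=1/5$, and let $\mu$ be the quadrature measure for $n=18$ and
\[
w(x)=\frac{|1+re(2x)|^2}{1+r^2}=1+\frac5{13}\cos4\pi x.
\]
Its Fourier coefficients are as stated. Define
\[
p(\zeta)=\sum_{j=0}^9(-r)^{9-j}(1-r^{2j+2})\zeta^j.
\]
The formula for the coefficients solves $rd_{j-1}+(1+r^2)d_j+rd_{j+1}=0$ and vanishes at $j=-1$. Hence $p(z^2)$ is orthogonal in $L^2(w)$ to all lower powers of $z$, and its squared norm is $(1-r^{20})(1-r^{22})/(1+r^2)$. So $\phi(z)$ is a positive multiple of $p(z^2)$. The measure $\mu$ is symmetric and has a node at $x_0=0$.

Summing the geometric series gives
\[
p(\zeta)=\frac{\zeta^{10}}{\zeta+r}-\frac{r^{10}}{\zeta+r}+r^{11}\sum_{j=0}^9(-r\zeta)^j.
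\]
On the unit circle, the sum of the last two terms and its derivative have modulus below $2\cdot10^{-7}$. Dropping these terms and the powers $r^{20},r^{22}$ changes the nodes and masses by less than $10^{-6}$. Up to this error, the nodes $x_j$ and masses $m_j$ are given by
\[
19\pi x_j+\arg\big(5+e(2x_j)\big)=j\pi,\qquad
m_j=\frac{w(x_j)}{19+4\Re\big(e(2x_j)/(5+e(2x_j))\big)}.
\]
With total error below $2\cdot10^{-6}$ in each entry, we obtain
\[
\begin{array}{c|ccc}
j&0&1&2\\\hline
x_j&0&0.050914&0.102253\\
m_j&0.070404&0.066799&0.057330
\end{array}
\]
The arc $[-x_2,x_2]$ gives $D(\mu)\ge m_0+2m_1+2m_2-2x_2>0.11414$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Propositions \ref{majorant} and \ref{Gbound} and Lemma \ref{W} show that
\begin{equation}\label{Phi-upper}
\Phi\big(\gamma-\sigma(\gamma-1)\big)\le1+0.00998\,\sigma^2\qquad(0\le\sigma\le1).
\end{equation}
By Theorem \ref{T2}(ii) this proves (iii), the sufficiency in (i), and $c^*<1.01$.

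Suppose that $(1,c_2)$ is admissible. In \eqref{two} both $\mc I(M_0)$ and $\mc I(M_1)$ are at least $1/2$. Hence $\rho=0$ and both integrals equal $1/2$. The uniqueness of Beurling's function gives $M_0=M_1=F_0$. Now \eqref{two} and \eqref{G0} yield $2\gamma\le\pi c_2$, which completes (i).

Finally, we apply \eqref{ET} with $H=18$ and $c_2=2/\pi$ to the measure of Lemma \ref{example}. This gives
\[
c^*\ge19\Big(0.11414-\frac5{26\pi}\Big)>1.005.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The sufficiency is the usual smoothing argument. Let $F\in\mc F$ with $|G_F|\le\lambda$. Then
\[
F(x)=\text{const}+\lim_{\delta\to0+}\int_{\delta<|t|<1}\frac{G_F(t)e(xt)}{2\pi it}\,dt.
\]
The convergence is bounded in $x$, because $G_F(t)=1+O(t)$. With $\Delta=T/(2\pi)$ we get
\begin{align*}
X(x)-Y(x)&\le\int_\R F(\Delta(x-y))\,d(X-Y)(y)+\int_\R\psi_F(\Delta(x-y))\,dY(y)\\
&\le\frac\lambda{2\pi}\int_{-T}^T\frac{|\xi(\tau)-\eta(\tau)|}{|\tau|}\,d\tau+\frac{2\pi m\,\mc I(F)}T.
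\end{align*}
The minorant $1-F(-x)$ gives the same bound for $Y(x)-X(x)$. Taking the infimum over $F$ proves \eqref{Esseen} for $b=\lambda/(2\pi)$ and $c=\pi\Phi(\lambda)$.

Conversely, assume \eqref{Esseen}. Let $\mu$ be a probability measure on $\T$, viewed as a periodic measure on $\R$. For $0<\delta<1$ let $k_\delta(x)=\delta\,s(\delta x)^2/(\delta x)^2$, so that $\wh{k_\delta}(t)=(1-|t|/\delta)_+$. Put $dX=k_\delta\,d\mu$ and $dY=k_\delta\,dx$. Both are probability measures, and we may take $m=\delta$.

For an integer $N\ge2$ choose $T=2\pi(N-\delta)$. Since
\[
\xi(-2\pi t)-\eta(-2\pi t)=\sum_{h\ne0}\wh\mu(h)\,\wh{k_\delta}(t-h),
\]
the right side of \eqref{Esseen} equals
\[
\delta\Big(\frac c{2\pi N}+2b\sum_{h=1}^{N-1}\frac{|\wh\mu(h)|}h\Big)+o(\delta)\qquad(\delta\to0).
\]
The derivative of $\delta^{-1}\sum_{n\ge0}k_\delta(x-n)$ is a Riemann sum for $\int_{-\infty}^0k_1'=1$, uniformly in $-1<x\le0$. Consequently
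\[
X(0)-Y(0)=\delta\int_\T\varphi\,d\mu+o(\delta),
\]
where $\varphi$ is the periodic function equal to $x+\frac12$ on $(-1,0]$.

We divide by $\delta$, let $\delta\to0$, and apply Lemma \ref{minimax}. This gives polynomials $P_N\ge\varphi$ of degree less than $N$ with mean $c/(2\pi N)$ and $|\wh{P_N}(h)|\le b/|h|$. The functions $\frac12+P_N(-x/N)$ majorize $\frac12+\varphi(-x/N)$, which tends to $x_+^0$. The difference has integral $c/(2\pi)$ over a period. The derivatives have the form
\[
\frac1N\sum_{|h|<N}d_{N,h}\,e(hx/N),\qquad|d_{N,h}|\le2\pi b.
\]
As in the proof of Theorem \ref{T2}(i), a subsequence converges to some $F\in\mc F$ with $\mc I(F)\le c/(2\pi)$ and $|G_F|\le2\pi b$. Since $G_F(0)=1$, we conclude that $2\pi b\ge1$ and $c\ge\pi\Phi(2\pi b)$.

It remains to verify the two special cases. The pair $(\Phi(\lambda),2\lambda/\pi)$ is admissible, so Theorem \ref{T1} shows that $\Phi(\lambda)>1$ for $\lambda<\gamma$ and that $\Phi(1)>1.005$. By \eqref{Phi-upper} and Beurling's bound, $\Phi(\lambda)=1$ for $\lambda\ge\gamma$ and $\Phi(1)<1.01$.
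\end{proof}

\end{document}
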